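\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand\C{{\cal C}}
\newcommand\A{{\cal A}}
\newcommand\B{{\cal B}}
\newcommand\D{{\cal D}}
\newcommand\E{{\cal E}}
\newcommand\X{{\cal X}}
\newcommand\Y{{\cal Y}}
\newcommand\Z{{\cal Z}}
\renewcommand\S{{\cal S}}
\renewcommand\O{{\cal O}}
\renewcommand\P{{\cal P}}
\newcommand\F{\mathbb{F}}
\newcommand\PG{{\rm PG}}
\newcommand\AG{{\rm AG}}
\newcommand\si{{\Sigma_\infty}}
\newcommand\li{\ell_\infty}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}[theorem]{Result}
\newtheorem{defn}[theorem]{Definition}
\newenvironment{proof}{\noindent{\bf Proof}\hspace{0.5em}}{\null\hfill$\square$\par\medskip}

\begin{document}
\title{Classifying pointsets covered by plane $q$-arcs,\\ and characterising conics in $\PG(4,q)$ for all odd $q$}
\author{Claude}
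\date{Autonomous unpublished manuscript}
\maketitle

AMS code: 51E20.

Keywords: Bruck-Bose representation, conics, arcs, Veronese surface, translation hyperovals

\begin{abstract}
Barwick and Jackson gave combinatorial conditions, for odd $q\ge7$, under which a set of $q^2$ points of $\PG(4,q)$ is the Bruck-Bose representation of a conic of $\PG(2,q^2)$ tangent to $\li$. They left the cases $q=3,5$ open. We prove their characterisation for every odd $q$, with one of the hypotheses removed. More generally, for every $q\ge5$, odd or even, we classify the sets of $q^2$ points in $\PG(n,q)$ that carry a family of plane sections, each a $q$-arc, covering each pair of points once. The bound $q\ge5$ is sharp. For odd $q\geq5$ there are exactly two examples spanning $\PG(4,q)$, and one of them is the conic.
\end{abstract}

\section{Introduction}

Fix a hyperplane $\si$ of $\PG(4,q)$, and call a point or subspace {\em affine} if it is not contained in $\si$. By Andr\'e \cite{andre} and Bruck and Bose \cite{bb1,bb2}, a line spread $\S$ of $\si$ gives a translation plane $\P(\S)$ of order $q^2$. Its points are the affine points together with the members of $\S$. Its lines are the affine planes through members of $\S$, together with the line $\li=\S$. The plane is isomorphic to $\PG(2,q^2)$ precisely when $\S$ is regular.

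A non-degenerate conic of $\PG(2,q^2)$ tangent to $\li$ has $q^2$ affine points. Barwick and Jackson showed how to recognise this set in $\PG(4,q)$ without knowing the spread.

\begin{result}[{\cite[Theorem 1.2]{BJodd}}]\label{BJ}
Let $q\ge7$ be odd, and let $\C$ be a set of $q^2$ affine points of $\PG(4,q)$. Suppose that some family of planes, the $\C$-planes, has these properties.
\begin{itemize}
\item[{\rm(A1)}] The $\C$-planes meet $\C$ in $q$-arcs, and they include every plane containing at least five points of $\C$.
\item[{\rm(A2)}] Any two points of $\C$ are in a unique $\C$-plane.
\item[{\rm(A3)}] An affine point outside $\C$ is in either zero or two $\C$-planes.
\end{itemize}
Then $\C$ is an arc of $\P(\S)$ for exactly one spread $\S$ of $\si$. This spread is regular, and the arc extends to a conic.
\end{result}

Their stated aim was to make the list of properties as short as possible, and they left $q=3,5$ open. In this article we keep only the following two properties of a set $\C$ of $q^2$ points and a family of $\C$-planes, in a projective space of any dimension.
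\begin{itemize}
\item[(B1)] Every $\C$-plane meets $\C$ in a $q$-arc.
\item[(B2)] Any two points of $\C$ are in a unique $\C$-plane.
\end{itemize}
We first list some examples.

\begin{lemma}\label{examples}
For $q\ge3$, each of the following satisfies {\rm(B1)} and {\rm(B2)}.
\begin{itemize}
\item[{\rm(E1)}] $\C=\O\setminus\{N\}$, where $\O$ is an ovoid of $\PG(3,q)$ and $N\in\O$. The $\C$-planes are the non-tangent planes through $N$.
\item[{\rm(E2)}] $\C=\{(1,x,y,xy,x^2+\lambda y^2):x,y\in\F_q\}$ in $\PG(4,q)$, where $\lambda\in\F_q^*$.
\item[{\rm(E3)}] $\C=\{(1,x,y,x^\sigma,y^\sigma):x,y\in\F_q\}$ in $\PG(4,q)$, where $q=2^h$, $\sigma=2^i$ and $\gcd(i,h)=1$.
\item[{\rm(E4)}] $\C=\{(1,x,y,x^2,xy,y^2):x,y\in\F_q\}$ in $\PG(5,q)$.
\end{itemize}
In {\rm(E2)--(E4)}, a $\C$-plane is the span of the points for which $(x,y)$ lies on a given line of $\AG(2,q)$.
\end{lemma}

Our first main result is that this list is complete.

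\begin{theorem}\label{classification}
Let $q\ge5$, and let $\C$ be a set of $q^2$ points spanning $\PG(n,q)$, with $\C$-planes satisfying {\rm(B1)} and {\rm(B2)}. Then $\C$, together with its $\C$-planes, is projectively equivalent to one of {\rm(E1)--(E4)}.
\end{theorem}

This is false for $q=3,4$; see Section~\ref{sec:examples}. Our second main result extends Result~\ref{BJ} to all odd $q$, shows that the second half of (A1) is redundant, and determines the role of (A3).

\begin{theorem}\label{main}
Let $q$ be odd, and let $\C$ be a set of $q^2$ affine points of $\PG(4,q)$, with $\C$-planes satisfying {\rm(B1)} and {\rm(B2)}.
\begin{enumerate}
\item If {\rm(A3)} holds, then $\C$ is an arc of $\P(\S)$ for exactly one spread $\S$ of $\si$. This spread is regular, and $\C$ is the set of affine points of a non-degenerate conic tangent to $\li$.
\item If $q\ge5$, then the following are equivalent:
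\begin{enumerate}
\item $\C$ is the set of affine points of a non-degenerate conic of $\P(\S)$, for some regular spread $\S$;
\item {\rm(A3)} holds;
\item no two $\C$-planes meet $\si$ in the same line;
\item $\si$ is the only hyperplane disjoint from $\C$.
\end{enumerate}
\item For every odd $q$, there is such a set $\C$ which satisfies {\rm(A1)} and {\rm(A2)}, and is not an arc of $\P(\S)$ for any spread $\S$.
\end{enumerate}
\end{theorem}

For even $q>2$, Barwick and Jackson \cite{BJeven} characterised translation hyperovals by four properties: (B1), (B2), the covering property in Corollary~\ref{even} below, and the requirement that a plane with at least three points of $\C$ is a $\C$-plane or has exactly four. D'haeseleer and Van de Voorde \cite{DV} generalised that result to $\PG(2k,q)$. In $\PG(4,q)$ with $q\ge8$, we can discard the fourth property.

\begin{corollary}\label{even}
Let $q\ge8$ be even, and let $\C$ be a set of $q^2$ affine points of $\PG(4,q)$, with $\C$-planes satisfying {\rm(B1)} and {\rm(B2)}. If every affine point outside $\C$ is in exactly one $\C$-plane, then $\C$ is the set of affine points of a translation hyperoval of $\P(\S)$, for some regular spread $\S$.
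\end{corollary}

Theorem~\ref{classification} is related to characterisations of the Veronese surface by its plane sections, such as those of Mazzocca and Melone \cite{MM} and Thas and Van Maldeghem \cite{TVM1,TVM2}. Those concern a projective plane represented in dimension at least five, whereas our main case is an affine plane represented in dimension four. Spanning and projection arguments like those in Lemmas~\ref{closure} and~\ref{n5} are familiar from that literature. From \cite{BJodd} we take the affine plane formed by the $\C$-planes, the pairing of its parallel classes, and the projection onto a hyperbolic quadric. There the pairing is derived from (A1)--(A3). Here it comes from a count in the pencil of hyperplanes through a $\C$-plane (Lemma~\ref{types}), which needs only (B1) and (B2).

Lemma~\ref{examples} is proved in Section~\ref{sec:examples}, and Theorem~\ref{classification} in Section~\ref{sec:class}. In Section~\ref{sec:main} we deduce Theorem~\ref{main} for $q\ge5$ and give a separate argument for $q=3$. Corollary~\ref{even} is proved in Section~\ref{sec:even}.

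\section{Proof of Lemma~\ref{examples}}\label{sec:examples}

An ovoid of $\PG(3,q)$, $q>2$, is a set of $q^2+1$ points with no three collinear. It has one tangent plane at each of its points, and all other planes meet it in $(q+1)$-arcs; see \cite[Section 16.1]{hirs}. We write $X_0,\ldots,X_n$ for the coordinates of $\PG(n,q)$.

\medskip
\begin{proof}{\bf of Lemma~\ref{examples}}\hspace{0.5em}
In (E1), two points of $\C$ span a unique plane with $N$, and this plane meets $\C$ in a $q$-arc.

In the other examples, write the points of $\C$ as $(1,r,Q(r))$ with $r\in\F_q^2$. Note that $Q(d)\ne0$ for $d\ne0$. Put $e=\sigma$ in (E3) and $e=2$ otherwise. The points corresponding to the line $p+\F_qd$ are
$$(1,p,Q(p))+t\,(0,d,b)+t^e\,(0,0,Q(d)),\qquad t\in\F_q,$$
where $b$ depends only on $p$ and $d$. The three vectors here are independent, and $\{(1,t,t^e):t\in\F_q\}$ is a $q$-arc. The points of this plane with $X_0\neq0$ are
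\begin{equation}\label{plane}
(1,\,r,\,Q(r)+\mu Q(d)),\qquad r\in p+\F_qd,\quad \mu\in\F_q .
\end{equation}
So the plane has no further point of $\C$, and (B1) and (B2) follow.
\end{proof}

We record a consequence of (\ref{plane}).
\begin{itemize}
\item[$(*)$] For $w\ne0$, the number of $\C$-planes through $(1,r,Q(r)+w)$ is the number of directions $\langle d\rangle$ with $Q(d)\in\F_qw$.
\end{itemize}

To see that Theorem~\ref{classification} fails for $q=3,4$, append the coordinate $x^2y^2$ to (E4). On a line $p+td$, this coordinate agrees with a polynomial in $t$ of degree at most two: for $q=3$ every function does, and for $q=4$ we use $t^4=t$. So (B1) and (B2) still hold, but the new set spans $\PG(6,q)$.

\section{Proof of Theorem~\ref{classification}}\label{sec:class}

\subsection{Properties of $\C$-planes}

Let $\C$ be a set of $q^2$ points spanning $\PG(n,q)$, $q\ge3$, and satisfying (B1) and (B2). The intersection of $\C$ with a $\C$-plane is called a {\em block}, and $\pi_L$ denotes the plane of the block $L$. The blocks form a $2$-$(q^2,q,1)$ design, so they are the lines of an affine plane $\A$ of order $q$. The word {\em parallel}, applied to blocks, refers to $\A$.

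We use the following facts without comment. No three points of $\C$ are collinear, and $n\ge3$. A subspace containing three points of $L$ contains $\pi_L$. We have $\pi_L\cap\pi_M\cap\C=L\cap M$. Each point of $L$ is on exactly two $1$-secants of $L$ in $\pi_L$.

\begin{lemma}\label{concurrent}
Suppose that in a family of at least four subspaces, any two meet in a $k$-space, and each member contains at most two of these $k$-spaces. Then one $k$-space lies in all the members.
\end{lemma}

\begin{proof}
A given member meets at least three others, in at most two $k$-spaces. So some $k$-space lies in three members. A member not containing it would meet those three in distinct $k$-spaces.
\end{proof}

\begin{lemma}\label{n3}
If $n=3$ and $q\ge3$, then $\C$ is as in {\rm(E1)}.
\end{lemma}

\begin{proof}
Any two of the $q+1$ $\C$-planes through a point $P\in\C$ meet in a line, which is a $1$-secant at $P$. By Lemma~\ref{concurrent}, all these planes contain one $1$-secant $t_P$. For distinct $P,R\in\C$, the lines $t_P,t_R$ are distinct and lie in the $\C$-plane through $P$ and $R$, so they meet. The lines $t_P$ are not all coplanar, so they pass through a common point $N$, and $N\notin\C$. Hence $\C\cup\{N\}$ is an ovoid. The $q^2+q$ $\C$-planes all contain $N$, so they are the non-tangent planes through $N$.
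\end{proof}

For the rest of Section~\ref{sec:class} we assume that $q\ge5$.

\begin{lemma}\label{closure}
A proper subspace containing two distinct blocks $L,M$ contains no point of $\C\setminus(L\cup M)$. Hence $n\le5$.
\end{lemma}

\begin{proof}
Let $H$ be a subspace containing $L$, $M$ and a further point $P\in\C$. Then $H$ contains every block through $P$ that meets $L$ and $M$ in distinct points. If $L,M$ are parallel, there are $q$ such blocks, so $|H\cap\C|\ge q^2-q+1$. Otherwise there are $q-2$ such blocks, and each of the other three blocks through $P$ has a point in $L\cup M$. Then $|H\cap\C|\ge(q-2)(q-1)+4$. As $q\ge5$, in both cases $|H\cap\C|>2(q+1)$.

If a point of $\C$ were outside $H$, each of the $q+1$ blocks through it would have at most two points in $H$, a contradiction. So $H$ is the whole space. Finally, two intersecting blocks and one further point span at most a $5$-space.
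\end{proof}

\subsection{Coordinatising $\C$}

We show that one suitable projection determines $\C$.

\begin{lemma}\label{grid}
Let $n\in\{4,5\}$, let $T$ be an $(n-4)$-space disjoint from $\C$, and let $\X,\Y$ be distinct parallel classes. Suppose that projection from $T$ onto $\PG(3,q)$ maps the planes of $\X$ to $q$ pairwise skew lines, and does the same for $\Y$. Then $\C$ is as in {\rm(E2)} if $n=4$, and as in {\rm(E4)} if $n=5$.
\end{lemma}

\begin{proof}
Every line of the first family meets every line of the second. So the two families lie in opposite reguli of a hyperbolic quadric, each omitting one line. We can therefore choose coordinates with
$$\C=\{(1,x,y,xy,f(x,y)):x,y\in\F_q\},\qquad f:\F_q^2\to\F_q^{n-3},$$
in which the blocks of $\X$ and $\Y$ are given by $x$ constant and $y$ constant.

Any other block $B$ is the graph of a permutation of $\F_q$. Its projection lies in a plane, so it satisfies a non-trivial equation $a+bx+cy+dxy=0$. If $ad=bc$, this equation factorises and holds for at most two points of the graph. So $ad\ne bc$. If $d\ne0$, there is no solution with $x=-c/d$. Hence $d=0$, and $B$ is a line $y=mx+k$ with $m\ne0$. There are $q^2-q$ such blocks, so all these lines occur, and $\A=\AG(2,q)$.

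On $B$, the functions $1,x,y,xy$ span the three-dimensional space of polynomials in $x$ of degree at most two. Since $B$ spans only a plane, each coordinate $g$ of $f$ also restricts to a member of this space. So $g$ has degree at most two on all lines in $q-1\ge4$ directions.

Take linear coordinates $u,v$ whose axes have two of these directions. Then $g$ is a polynomial of degree at most two in each of $u$ and $v$. Its total degree $j$ satisfies $j\le4<q$. If $j\ge3$, then the homogeneous part of degree $j$ vanishes in all $q-1$ directions, because its value at a direction vector is the coefficient of $t^j$ along a line with that direction. But a non-zero cubic form vanishes in at most three directions, and a non-zero multiple of $u^2v^2$ vanishes in two. So $j\le2$.

If $n=5$, the six coordinate functions are independent, so they form a basis of the polynomials of degree at most two. This gives (E4). If $n=4$, a change of coordinates gives $f=\alpha x^2+\beta y^2$. The blocks $x=0$ and $y=0$ are arcs, so $\alpha\beta\ne0$. This gives (E2).
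\end{proof}

\begin{lemma}\label{n5}
If $n=5$, then $\C$ is as in {\rm(E4)}.
\end{lemma}

\begin{proof}
By Lemma~\ref{closure}, two blocks never lie in a $3$-space. So two $\C$-planes have at most one common point.

Fix a block $L$, and project from $\pi_L$ onto a plane. A block $M$ meeting $L$ is mapped into a line, and by Lemma~\ref{closure} no point of $\C\setminus(L\cup M)$ is mapped into this line. Let $P\in\C\setminus L$. The $q$ blocks through $P$ that meet $L$ give $q$ distinct lines through the image of $P$. It follows that no other point of $\C\setminus L$ has the same image as $P$, and that the block $L'$ through $P$ parallel to $L$ is mapped into the remaining line. Hence $\pi_{L'}$ meets $\pi_L$ in a point, and this point is not in $\C$ and is on no $2$-secant of $L'$.

The plane $\pi_{L'}$ has at most two points outside $L'$ and on no $2$-secant. Indeed, suppose it had three. Each point of $L'$ is on only two $1$-secants, so it would be on a line joining two of the three. Each such line has at most one point of $L'$, giving $q\le3$. So by Lemma~\ref{concurrent}, the planes of a parallel class $\X$ share a point $T_\X$, which is not in $\C$ and is on no $2$-secant of a block of $\X$.

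Let $\Y$ be a second class, and let $H$ be the hyperplane spanned by two planes of $\X$. Each block of $\Y$ has two points in $H$. If $T_\Y\in H$, then $H$ contains the whole block, contrary to Lemma~\ref{closure}. So $T_\Y\notin H$. Thus the line $T=T_\X T_\Y$ meets each plane of $\X$ only in $T_\X$, and spans $\PG(5,q)$ with any two of them. In particular $T\cap\C=\emptyset$. The same holds with $\X,\Y$ interchanged, so Lemma~\ref{grid} applies.
\end{proof}

\subsection{Linked blocks in $\PG(4,q)$}

From now on $n=4$, so two $\C$-planes meet in a point or a line.

\begin{defn}\label{def:linked}
Two distinct blocks are {\em linked} if their planes meet in a line, that is, if they lie in a common hyperplane.
\end{defn}

By Lemma~\ref{closure}, no hyperplane contains three blocks. This has two consequences.
\begin{itemize}
\item[(L1)] Two blocks linked to $L$ have no common point outside $L$.
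\item[(L2)] The planes of three pairwise linked blocks contain a common line.
\end{itemize}
For (L1), a common point outside $L$ would put both blocks in one hyperplane through $\pi_L$. For (L2), a plane meeting two others in distinct lines lies in their span.

The next lemma is the main step in the classification.

\begin{lemma}\label{types}
Every block $L$ is of one of the following types.
\begin{itemize}
\item[{\rm I.}] The blocks linked to $L$ are the $q$ other blocks through one point of $L$, called its {\em centre}.
\item[{\rm II.}] The blocks linked to $L$ form a parallel class not containing $L$.
\item[{\rm III.}] Only blocks parallel to $L$ are linked to $L$. All $q-1$ of these are linked to $L$, with at most one exception if $q=5$.
\end{itemize}
\end{lemma}

\begin{proof}
The $q+1$ hyperplanes $H$ through $\pi_L$ partition the $q(q-1)$ points of $\C\setminus L$ into the possibly empty sets $\C_H=(H\cap\C)\setminus L$. If $H$ contains a block $M\ne L$, then $\C_H=M\setminus L$ by Lemma~\ref{closure}. Otherwise no two points of $\C_H$ are on a block meeting $L$, and no three are on any block. In this case $\C_H$ has at most two points and lies in a block parallel to $L$.

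Suppose first that some block linked to $L$ meets $L$. By (L1), no block parallel to $L$ is linked to $L$. Also by (L1), any two blocks linked to $L$ are parallel or meet on $L$. So they all belong to a family $\cal F$ which is either a parallel class, or the set of $q$ other blocks through a point of $L$. Suppose some $M\in\cal F$ is not linked to $L$. The $q-1$ points of $M\setminus L$ are then in $q-1$ distinct sets $\C_H$, and none of these hyperplanes contains a block other than $L$. So at most two of the sets $\C_H$ have $q-1$ points, and the others have at most two points. This gives $q(q-1)\le2(q-1)+2(q-1)$, a contradiction. Hence $L$ has type I or II.

Now suppose that no block linked to $L$ meets $L$. Then every $\C_H$ lies in a block parallel to $L$. Let $j$ of these $q-1$ blocks be unlinked to $L$. Each of them needs at least $\lceil q/2\rceil$ hyperplanes, so
$$(q-1-j)+j\lceil q/2\rceil\le q+1 .$$
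Thus $j=0$, or $q=5$ and $j=1$.
\end{proof}

The next lemma will be used twice.

\begin{lemma}\label{axial}
Let $K$ be an arc of $\PG(2,q)$ with $|K|\ge3$, and let $\ell$ be a line disjoint from $K$. Let $G$ be a group of projectivities that fixes $\ell$ pointwise and has $K$ as an orbit. Then $q$ is even, and $G$ is a group of elations with axis $\ell$.
\end{lemma}

\begin{proof}
Take $\ell$ as the line at infinity, so each $g\in G$ has the form $v\mapsto av+b$. Every orbit of $\langle g\rangle$ is contained in a line. So $g^2$ fixes $K$ pointwise, and $g^2=1$. If $q$ is odd, every $g\neq1$ therefore has $a=-1$. Then $|G|\le2$, contradicting $|K|\ge3$. So $q$ is even, and $a^2=1$ gives $a=1$.
\end{proof}

\begin{lemma}\label{noI}
No block has type {\rm I}.
\end{lemma}

\begin{proof}
Suppose $L$ has type I with centre $P$. Any other block through $P$ is linked to $L$. So either it has type I with centre $P$, or it has type II and is linked to the whole class of $L$. By (L1), applied to a block parallel to $L$, at most one has type II. Such a block would be linked to all the other blocks through $P$, and these are not parallel. So all blocks through $P$ have type I with centre $P$.

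Let $B$ be a block not through $P$. It is linked to no block through $P$. The blocks linked to a block of type I or II cover all points outside it, so $B$ has type III. The block through $P$ parallel to $B$ is not linked to $B$, so $q=5$. Moreover, in each parallel class $\D$, the four blocks not through $P$ are pairwise linked. By (L2), their planes share a line $m_\D$, and $m_\D\cap\C=\emptyset$.

Take two blocks $M,M'$ through $P$, and put $\ell=\pi_M\cap\pi_{M'}$. Let $\D$ be one of the four classes containing neither $M$ nor $M'$. For $B\in\D$ with $P\notin B$, the plane $\pi_B$ meets each of $\pi_M,\pi_{M'}$ in a single point, which is in $\C$. So $m_\D$ is disjoint from $\pi_M$ and $\pi_{M'}$. Projection from $m_\D$ gives a projectivity $\theta_\D:\pi_M\to\pi_{M'}$ that fixes $\ell$ pointwise and maps $B\cap M$ to $B\cap M'$. As $\D$ varies, the image of a fixed point of $M\setminus\{P\}$ runs through $M'\setminus\{P\}$. So the maps $\theta_\D^{-1}\theta_\E$, for two such classes $\D,\E$, generate a group that fixes $\ell$ pointwise and has the $4$-arc $M\setminus\{P\}$ as an orbit. As $q$ is odd, this contradicts Lemma~\ref{axial}.
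\end{proof}

\subsection{The case $n=4$}

\begin{lemma}\label{caseII}
If some block has type {\rm II}, then $\C$ is as in {\rm(E2)}.
\end{lemma}

\begin{proof}
Let $L$ be a block in the class $\X$ that is linked to the blocks of the class $\Y\ne\X$. By Lemmas~\ref{types} and~\ref{noI}, every block of $\Y$ has type II and is linked to all of $\X$. In turn, every block of $\X$ has type II. So no two blocks of $\X$ are linked, and no two blocks of $\Y$ are linked.

Two planes of $\X$ meet in a single point $T\notin\C$. A plane of $\Y$ meets them in two lines. These lines are coplanar, so they intersect, necessarily in $T$. Hence all planes of $\Y$ contain $T$. The same argument, starting from two planes of $\Y$, shows that all planes of $\X$ contain $T$. Two planes of the same class span $\PG(4,q)$, so they project from $T$ to skew lines. Now apply Lemma~\ref{grid}.
\end{proof}

For the remaining case we use Payne's classification of translation ovals.

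\begin{result}[\cite{payne}]\label{payne}
Let $f$ be an additive permutation of $\F_{2^h}$ such that $t\mapsto f(t)/t$ is injective on $\F_{2^h}^*$. Then $f(t)=at^{2^i}$, with $a\ne0$ and $\gcd(i,h)=1$.
\end{result}

\begin{lemma}\label{caseIII}
If all blocks have type {\rm III}, then $q$ is even and $\C$ is as in {\rm(E3)}.
\end{lemma}

\begin{proof}
We first show that any two parallel blocks $L,L'$ are linked. If not, then $q=5$, and the other three blocks of the class are linked to both $L$ and $L'$. Two of these three, say $M,M'$, are linked to each other. By (L2), both $\pi_L$ and $\pi_{L'}$ contain the line $\pi_M\cap\pi_{M'}$, a contradiction.

So the planes of each class $\X$ share a line $m_\X$, which is disjoint from $\C$. A plane of another class meets each plane of $\X$ only in a point of $\C$, so it is disjoint from $m_\X$.

Fix two classes $\X,\Y$. The skew lines $m_\X,m_\Y$ span a hyperplane $\Sigma$. If $\Sigma$ contained a point of $\C$, it would contain a plane of $\X$, and this plane would meet $m_\Y$. So $\Sigma\cap\C=\emptyset$. Write $\PG(4,q)\setminus\Sigma=U\oplus W$, where $U$ and $W$ are two-dimensional vector spaces with lines at infinity $m_\X$ and $m_\Y$. The planes of $\X$ are $U+w$, $w\in W_0$, and those of $\Y$ are $u+W$, $u\in U_0$, for some $q$-arcs $U_0\subset U$ and $W_0\subset W$. Thus $\C=U_0+W_0$. Every other $\C$-plane misses $m_\X$ and $m_\Y$, so it is the graph of an affine bijection $U\to W$ mapping $U_0$ onto $W_0$.

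Let $g_1,\ldots,g_q$ be the bijections belonging to a third class $\Z$, and extend them to projectivities. They all agree on the line $\ell$ obtained by projecting $m_\Z$ from $m_\Y$ into the projective closure of $U$. This line misses $U_0$, since $m_\Z$ misses $\C$. For $u\in U_0$, the points $g_j(u)$ are distinct, since the blocks of $\Z$ are disjoint. So the group $G$ generated by the maps $g_1^{-1}g_j$ fixes $\ell$ pointwise and has $U_0$ as an orbit. By Lemma~\ref{axial}, $q=2^h$ and $G$ is a group of elations with axis $\ell$. Also $G$ fixes $m_\X$. If $\ell\ne m_\X$, then all these elations have centre $\ell\cap m_\X$, and $U_0$ lies on a line, which is false. So $G$ is a group of translations of $U$.

After a translation, $U_0$ is therefore an additive subgroup of $U$. As it is a $q$-arc, its non-zero vectors have $q-1$ distinct directions. Take the other two directions as axes. Then $U_0=\{(t,f(t)):t\in\F_q\}$, with $f$ as in Result~\ref{payne}. Since $W_0$ is affinely equivalent to $U_0$, we can choose coordinates so that
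$$\C=\{(x,x^\sigma,y,y^\sigma):x,y\in\F_q\},\qquad \sigma=2^i,\quad\gcd(i,h)=1 .$$
On a block outside $\X\cup\Y$, there are identities $y=ax+bx^\sigma+c$ and $y^\sigma=a'x+b'x^\sigma+c'$. As $h\ge3$, the automorphisms $x\mapsto x,\ x^\sigma,\ x^{\sigma^2}$ are distinct, and hence linearly independent. Raising the first identity to the power $\sigma$ now gives $b=0$. So the blocks are the lines of $\AG(2,q)$, and we have (E3).
\end{proof}

By Lemma~\ref{closure}, $n\in\{3,4,5\}$. Lemmas~\ref{n3} and~\ref{n5} deal with $n=3,5$, and Lemmas~\ref{types}, \ref{noI}, \ref{caseII} and~\ref{caseIII} deal with $n=4$. This proves Theorem~\ref{classification}.

\section{Proof of Theorem~\ref{main}}\label{sec:main}

In this section $q$ is odd, and $\C$ is a set of $q^2$ affine points of $\PG(4,q)$ satisfying (B1) and (B2). Identify $\PG(4,q)\setminus\si$ with $\F_{q^2}^2$. The $\F_q$-subspaces
$$W_\infty=\{(0,z):z\in\F_{q^2}\},\qquad W_a=\{(z,az):z\in\F_{q^2}\}\quad(a\in\F_{q^2})$$
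give a regular spread $\S_0$. The set
$$\C_0=\{(z,z^2):z\in\F_{q^2}\}$$
is the affine part of a conic of $\P(\S_0)$ tangent to $\li$. Conversely, a non-degenerate conic with exactly $q^2$ affine points is tangent to $\li$, so its affine part is affinely equivalent to $\C_0$.

\subsection{The case $q\ge5$}

The first lemma also holds for $q=3$.

\begin{lemma}\label{notspan}
If $\C$ lies in a hyperplane $H$, then conditions {\rm(b)}, {\rm(c)} and {\rm(d)} of Theorem~\ref{main} all fail.
\end{lemma}

\begin{proof}
By Lemma~\ref{n3}, $\C=\O\setminus\{N\}$ for an ovoid $\O$ of $H$. The plane $H\cap\si$ misses $\C$, so it is the tangent plane at $N$. The $q$ hyperplanes other than $H$ through this plane all miss $\C$, so (d) fails. A tangent line at $N$ lies in $q$ $\C$-planes, so (c) fails. For $P\in\C$, each point of the line $NP$ other than $N$ and $P$ is an affine point in $q+1$ $\C$-planes, so (b) fails.
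\end{proof}

\begin{proof}{\bf of Theorem~\ref{main}(2)}\hspace{0.5em}
Suppose that $\C$ spans $\PG(4,q)$. By Theorem~\ref{classification}, it is as in (E2). The hyperplane $\si$ is some hyperplane missing $\C$, not necessarily $X_0=0$. Hyperplanes missing $\C$ correspond to linear combinations of the coordinate functions that have no zero in $\F_q^2$. Note that a polynomial whose quadratic part is a non-degenerate binary form always has a zero: a translation removes the linear terms, and the form takes every value.

Suppose $\lambda$ is a non-square. Put $z=x+\omega y$, where $\omega\in\F_{q^2}$ and $\omega^2=\lambda$. Then $z^2=(x^2+\lambda y^2)+2xy\,\omega$, so we may write $\C=\{(1,z,z^2):z\in\F_{q^2}\}$. Every non-zero form $\alpha xy+\beta(x^2+\lambda y^2)$ is non-degenerate, as $\alpha^2-4\lambda\beta^2\ne0$. So $X_0=0$ is the only hyperplane missing $\C$. Hence $\C$ is affinely equivalent to $\C_0$, and (a) and (d) hold. Squaring is two-to-one on the cyclic group $\F_{q^2}^*/\F_q^*$ of even order, so (b) follows from $(*)$. The $\C$-plane of the line $p+\F_qd$ meets $\si$ in $\langle(d,2pd),(0,d^2)\rangle$. This determines $\F_qd$, and determines $p$ modulo $\F_qd$, so (c) holds.

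Suppose $\lambda=\nu^2$ with $\nu\in\F_q$. Putting $u=x+\nu y$ and $v=x-\nu y$, we may write $\C=\{(1,u,v,u^2,v^2):u,v\in\F_q\}$. The hyperplanes $X_0=0$ and $X_3=\epsilon X_0$, with $\epsilon$ a non-square, both miss $\C$. So (d) fails. A combination of $1,u,v,u^2,v^2$ with no zero cannot involve both $u^2$ and $v^2$. If it omits $v^2$, it must also omit $v$. So, by symmetry, we may assume that $\si$ contains the line $X_0=X_1=X_3=0$. This line is in the plane of every block on which $u$ is constant, so (c) fails. By $(*)$, each point $(1,0,0,\mu,0)$ with $\mu\ne0$ is in exactly one $\C$-plane. These points are on a line through a point of $\C$, so at most one of them is in $\si$. Hence (b) fails.

Together with Lemma~\ref{notspan}, this shows that either (a)--(d) all hold, or (b)--(d) all fail. Finally, (a) implies (d), because (d) depends only on the pointset and we have verified it for $\C_0$.
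\end{proof}

\subsection{The case $q=3$}

In this subsection $q=3$ and (A3) holds. By Lemma~\ref{notspan}, $\C$ spans $\PG(4,3)$. We regard affine points as vectors of $\F_3^4$, and define linked blocks as in Definition~\ref{def:linked}. We do not use (L1) or (L2), which were proved only for $q\ge5$.

For a block $L=\{a,b,c\}$, put $s_L=a+b+c$, which is non-zero. The six affine points of $\pi_L\setminus L$ are $x\pm s_L$, $x\in L$. We call the three points $x-s_L$ the {\em midpoints} of $L$; for example, $a-s_L=-(b+c)$ is on the line $bc$. The two $1$-secants at $a$ have affine points $\{a,a-s_L,a+s_L\}$ and $\{a,b+s_L,c+s_L\}$. So a $1$-secant contains a midpoint only if it has direction $s_L$, and it then contains exactly one.

We say that a block $M\ne L$ {\em covers} the affine points of $\pi_L\setminus L$ that lie in $\pi_M$. By (A3), each of the six points is covered exactly once. A block meeting $L$ covers two points on a $1$-secant if it is linked to $L$, and otherwise covers none. A block parallel to $L$ covers no point, one point, or an affine line.

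\begin{lemma}\label{q3cover}
The blocks parallel to a block $L$ cover no point of $\pi_L$. The six points are covered by three blocks, whose planes meet $\pi_L$ in the three lines $x+\F_3s_L$, $x\in L$.
\end{lemma}

\begin{proof}
Let $D,E$ be the blocks parallel to $L$. Colour each point of $D\cup E$ by the hyperplane it spans with $\pi_L$. The nine blocks meeting $L$ correspond to the pairs in $D\times E$, and such a block is linked to $L$ precisely when its pair is monochromatic. Let $k$ be the number of monochromatic pairs.

Suppose $D$ covers a line. Then $D$ is monochromatic, so $3$ divides $k$. As $2k+3\le6$, we get $k=0$, and $E$ covers a second line, disjoint from the first. The remaining three affine points of $\pi_L$, which form $L$, are then collinear. This is false. So each of $D,E$ covers at most one point. Hence either $k=3$ and they cover nothing, or $k=2$ and they cover one point each.

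Suppose the second case occurs for some block. The two $1$-secants contain at most two of its midpoints, so one of its midpoints is in the plane of a parallel block. Call this parallel block $L$ and the original block $D$. Then $L$ is also in the second case, and the single point $\pi_L\cap\pi_D$ is a midpoint of $D$. So exactly two points of $D$ have the same colour. Since $k=2$, either one point of $E$ has this colour, or two points of $E$ have the colour of the third point of $D$. In the latter event, the line joining those two points meets $\pi_L$, necessarily in the affine point $\pi_L\cap\pi_E$. So, after interchanging $D$ and $E$ if necessary, there are points $p,r\in D$ and $w\in E$ in one hyperplane $H\supset\pi_L$ such that the line $pr$ meets $\pi_L$ in an affine point.

Consider the blocks $M=\{w,p,y\}$ and $M'=\{w,r,z\}$, where $y,z$ are distinct points of $L$. Both lie in $H$. By (A3), the $1$-secants $\pi_M\cap\pi_L$ and $\pi_{M'}\cap\pi_L$ have no common affine point, so they have the same direction $s$. Use a bar for images under projection along $s$, which maps the affine part of $H$ onto $\AG(2,3)$. The planes $\pi_L,\pi_M,\pi_{M'}$ are mapped to lines. The line $y+\F_3s$ is in $\pi_M\cap\pi_L$, and $w+\F_3s$ is in $\pi_M\cap\pi_{M'}$, so neither contains a second point of $M$. Thus $\bar w,\bar p,\bar y$ are the three points of a line, and $\bar w+\bar p+\bar y=0$. Similarly $\bar w+\bar r+\bar z=0$. So $\bar p-\bar r=\bar z-\bar y$ is parallel to the image of $\pi_L$, while $\bar p$ is not on this image. Hence $pr$ has no affine point in $\pi_L$, a contradiction.

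So $k=3$ for every block $L$. The three $1$-secants must contain the three midpoints, so they all have direction $s_L$.
\end{proof}

\begin{theorem}\label{q3}
If $q=3$ and {\rm(A3)} holds, then $\C$ is affinely equivalent to $\C_0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{q3cover}, applied to both blocks, two intersecting linked blocks $L,M$ satisfy $s_M=\pm s_L$. Conversely, intersecting blocks with $s_M=\pm s_L$ are linked. So for each block $L$ and each $x\in L$, exactly one other block $M$ through $x$ has $s_M=\pm s_L$.

Fix $L$, and let $\B$ be the set of blocks $M$ with $s_M=\pm s_L$. Every point of $\C$ is in zero or two members of $\B$, and exactly three members of $\B$ are outside the class of $L$. If a block parallel to $L$ were not in $\B$, its points would have exactly three incidences with members of $\B$. But this number is even. So $\B$ contains the class of $L$. The same applies to every member of $\B$, so $\B$ is the union of two classes.

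The four classes therefore fall into two pairs, with independent vectors $s$ and $s'$. Identify $\A$ with $\AG(2,3)$ so that the lines with $x$ or $y$ constant belong to $s$, and the lines with $x+y$ or $x-y$ constant belong to $s'$. A function on $\F_3$ has degree at most one exactly when its values sum to zero. So a linear form on $\F_3^4$ that vanishes at $s$ induces a function on $\A$ of degree at most one in each of $x$ and $y$. This function is in $\langle1,x,y,xy\rangle$. Likewise, a form that vanishes at $s'$ induces a function in $\langle1,x,y,x^2-y^2\rangle$.

These two kinds of form span the dual space of $\F_3^4$. As $\C$ spans $\PG(4,3)$, it is affinely equivalent to $\{(x,y,xy,x^2-y^2):x,y\in\F_3\}$. Putting $z=x+\omega y$ with $\omega^2=-1$ identifies this set with $\C_0$.
\end{proof}

\subsection{Uniqueness of the spread}

We now know, for every odd $q$, that (A3) forces $\C$ to be affinely equivalent to $\C_0$. So the next theorem completes the proof of Theorem~\ref{main}(1). For $q\ge7$ it is due to Barwick and Jackson \cite{BJodd}. We keep their division into lines that miss or meet $W_\infty$, but argue in coordinates so as to include $q=3,5$.

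\begin{theorem}\label{unique}
For $q$ odd, $\S_0$ is the only spread $\S$ such that $\C_0$ is an arc of $\P(\S)$.
\end{theorem}

\begin{proof}
Let $\S$ be such a spread, viewed as a set of two-dimensional $\F_q$-subspaces of $\F_{q^2}^2$. Each coset of a member of $\S$ has at most two points of $\C_0$.

Let $W\in\S$ with $W\cap W_\infty=0$, so $W=\{(z,az+bz^q):z\in\F_{q^2}\}$ for some $a,b\in\F_{q^2}$. Distinct points $(z,z^2)$ and $(z',z'^2)$ are in the same coset of $W$ if and only if $z+z'=a+b(z-z')^{q-1}$. For each of the $q+1$ directions $\F_qd$ in $\F_{q^2}$, put
$$\mu_d=(a+bd^{q-1})/2,\qquad \Lambda_d=\mu_d+\F_qd .$$
Every $z\in\Lambda_d\setminus\{\mu_d\}$ has the partner $z'=2\mu_d-z$ in its coset, and $z-z'\in\F_q^*d$. No point has two partners, so the sets $\Lambda_d\setminus\{\mu_d\}$ are pairwise disjoint. Suppose $b\ne0$. Then the $q+1$ points $\mu_d$ are distinct, and each is on at most two of the lines. Any two of the lines meet, and they must do so in one of these points. This gives $\binom{q+1}2\le q+1$, which is false. So $b=0$ and $W\in\S_0$.

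If $W_\infty\in\S$, it follows that $\S=\S_0$. Otherwise, $q+1$ members of $\S$ meet $W_\infty$ in one-dimensional subspaces, and the other members are in $\S_0$. These $q+1$ members cover the same vectors as $W_\infty$ and the subspaces $W_a$, $a\in A$, for some set $A$ of size $q$. Each of them meets each such $W_a$ non-trivially, since its $q+1$ one-dimensional subspaces lie in distinct members of $\S_0$.

Take distinct $a,a'\in A$, put $d=a-a'$, and let $W\in\S$ contain $(d,ad)$. As $W$ meets $W_\infty$, the first coordinates of its vectors form $\F_qd$. As $W$ meets $W_{a'}$, it contains $(d,a'd)$, and hence $(0,d^2)$. For $z=a/2+td$ with $t\in\F_q$, we have
$$(z,z^2)=(a/2,a^2/4)+t(d,ad)+t^2(0,d^2).$$
So one coset of $W$ has $q\ge3$ points of $\C_0$, a contradiction.
\end{proof}

\subsection{Property (A3) cannot be omitted}

\begin{proof}{\bf of Theorem~\ref{main}(3)}\hspace{0.5em}
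Let $\C=\{(u,v,u^2,v^2):u,v\in\F_q\}\subset\F_q^4$. This is (E2) with $\lambda=1$, so (B1) and (B2) hold. Take five points of $\C$ with no three in a block. The corresponding points of $\AG(2,q)$ lie on a unique conic, so their five vectors $(1,u,v,u^2,uv,v^2)$ are independent. Deleting the coordinate $uv$ leaves rank at least four, so the five points are not coplanar. Hence (A1) holds.

Suppose that $\C$ is an arc of $\P(\S)$, and put $K=\{(0,0,*,*)\}$. For $c\in\F_q$, let $W\in\S$ contain $(1,0,c,0)$. We claim that $W\cap K\ne0$. If not, then $W$ contains a vector $(0,1,a,b)$, and the coset of $W$ through $(u,v,u^2,v^2)$ is determined by the pair
$$\big((u-c/2)^2-av,\ v^2-bv\big).$$
Choose $v\ne v'$ with $v+v'=b$, and choose $(\xi,\xi')\ne(0,0)$ with $\xi^2-\xi'^2=a(v-v')$. The parameters $(c/2\pm\xi,v)$ and $(c/2\pm\xi',v')$ give at least three points of $\C$ in one coset. This proves the claim. By symmetry, the member of $\S$ containing $(0,1,0,c)$ also meets $K$.

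No member of $\S$ contains two of the vectors $(1,0,c,0)$, or two of the vectors $(0,1,0,c)$, since its cosets would then contain blocks. No member contains one of each kind, since it would then meet $K$ trivially. So $2q$ distinct members of $\S$ meet $K$. But $K$ has only $q+1$ one-dimensional subspaces, a contradiction.
\end{proof}

\section{Proof of Corollary~\ref{even}}\label{sec:even}

Let $q=2^h\ge8$. The $\C$-planes cover all affine points, so $\C$ spans $\PG(4,q)$. By Theorem~\ref{classification}, it is as in (E2) or (E3).

In (E2), the points $(1,0,0,0,\mu)$ with $\mu\ne0$ are each in two $\C$-planes, by $(*)$. They are on a line through a point of $\C$, so at most one of them is in $\si$. This contradicts the hypothesis.

So $\C$ is as in (E3). The two lines $\langle(0,1,0,0,0),(0,0,0,1,0)\rangle$ and $\langle(0,0,1,0,0),(0,0,0,0,1)\rangle$ are each in $q$ $\C$-planes and miss $\C$. Hence they lie in $\si$, and $\si$ is the hyperplane $X_0=0$. Choose an odd positive integer $j\equiv i\pmod h$; this is possible because $\gcd(i,h)=1$. Then $\gcd(j,2h)=1$. For an $\F_q$-basis $e_1,e_2$ of $\F_{q^2}$, we have
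$$(xe_1+ye_2)^{2^j}=x^\sigma e_1^{2^j}+y^\sigma e_2^{2^j},$$
and $e_1^{2^j},e_2^{2^j}$ is also a basis. So $\C$ is affinely equivalent to $\{(z,z^{2^j}):z\in\F_{q^2}\}$, which is the affine part of a translation hyperoval of $\PG(2,q^2)$.\hfill$\square$

\section{Conclusion}

The characterisation of conics in \cite{BJodd} holds for every odd $q$, and it needs no assumption on planes with five or more points of $\C$. For odd $q\ge5$, properties (B1) and (B2) leave just two pointsets spanning $\PG(4,q)$, up to projective equivalence. They are the graph of $z\mapsto z^2$ over the field $\F_{q^2}$, and the graph of the same map over the ring $\F_q\times\F_q$. Property (A3) selects the first of these.

For $q=3,4$ there are further sets satisfying (B1) and (B2), as shown in Section~\ref{sec:examples}, and we have not classified them. It would also be interesting to find an analogue of Theorem~\ref{main} for conics of $\PG(2,q^k)$ represented in $\PG(2k,q)$, $k\ge3$, to accompany the results of \cite{DV} for $q$ even.

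\begin{thebibliography}{99}

\bibitem{andre} J. Andr\'e. \"Uber nicht-Desarguessche Ebenen mit transitiver Translationsgruppe. {\em Math. Z.}, 60 (1954) 156--186.

\bibitem{BJodd} S.G. Barwick and W.-A. Jackson. Characterising pointsets in $\PG(4,q)$ that correspond to conics. {\em Des. Codes Cryptogr.}, 80 (2016) 317--332. arXiv:1308.4484.

\bibitem{BJeven} S.G. Barwick and W.-A. Jackson. A characterisation of translation ovals in finite even order planes. {\em Finite Fields Appl.}, 33 (2015) 37--52. arXiv:1305.6673.

\bibitem{bb1} R.H. Bruck and R.C. Bose. The construction of translation planes from projective spaces. {\em J. Algebra}, 1 (1964) 85--102.

\bibitem{bb2} R.H. Bruck and R.C. Bose. Linear representations of projective planes in projective spaces. {\em J. Algebra}, 4 (1966) 117--172.

\bibitem{DV} J. D'haeseleer and G. Van de Voorde. Translation hyperovals and $\F_2$-linear sets of pseudoregulus type. arXiv:1906.04537.

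\bibitem{hirs} J.W.P. Hirschfeld. {\em Finite Projective Spaces of Three Dimensions.} Oxford University Press, 1985.

\bibitem{MM} F. Mazzocca and N. Melone. Caps and Veronese varieties in projective Galois spaces. {\em Discrete Math.}, 48 (1984) 243--252.

\bibitem{payne} S.E. Payne. A complete determination of translation ovoids in finite Desarguian planes. {\em Atti Accad. Naz. Lincei Rend. Cl. Sci. Fis. Mat. Natur.} (8), 51 (1971) 328--331.

\bibitem{TVM1} J.A. Thas and H. Van Maldeghem. Classification of finite Veronesean caps. {\em European J. Combin.}, 25 (2004) 275--285.

\bibitem{TVM2} J.A. Thas and H. Van Maldeghem. Generalized Veronesean embeddings of projective spaces. {\em Combinatorica}, 31 (2011) 615--629.

\end{thebibliography}

\end{document}
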